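\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}
\usepackage[lite]{amsrefs}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title{Log canonicity of quasi-$F$-split singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that a normal $\Q$-Gorenstein quasi-$F$-split singularity is log canonical whenever it admits a log resolution. There is no restriction on the dimension, the characteristic, or the Gorenstein index. This establishes a conjecture of Baudin, in a stronger form, for singularities with a log resolution. More generally, and without the $\Q$-Gorenstein hypothesis, every reflexive pluricanonical form has at most logarithmic poles on the resolution. In dimension three the results are unconditional.
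\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In their comparison of $F$-singularities with the singularities of the minimal model program, Hara--Watanabe \cite{HW02} proved that a normal $\Q$-Gorenstein $F$-pure singularity is log canonical. The converse already fails for the cone over a supersingular elliptic curve. Yobuko \cite{Yobuko19} introduced a weaker condition, which this cone does satisfy. A ring $R$ of characteristic $p>0$ is \emph{quasi-$F$-split} if, for some $n\ge 1$, there is an additive map $\alpha:W_n(R)\to R$ on the Witt vectors of length $n$ such that
\begin{equation}
\label{eqn: splitting}
\alpha(1)=1,\qquad \alpha(F(\xi)\zeta)=\xi_0\,\alpha(\zeta)\quad\text{for all }\xi,\zeta\in W_n(R),
\end{equation}
where $\xi_0$ is the first entry of $\xi$. For $n=1$, this is a Frobenius splitting. Replacing $F$ by $F^e$ gives the stronger notion of a quasi-$F^e$-splitting \cite{TWY24}. See \cite{KTTWYY} and the survey \cite{KTY26} for the role of these conditions in birational geometry.

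It is natural to ask whether the theorem of Hara--Watanabe holds for quasi-$F$-split singularities. Sato--Takagi--Yoshikawa \cite{STY26}*{Theorem A} proved log canonicity for singularities that are quasi-$F^e$-split for \emph{every} $e$. As they explain, this settles the Gorenstein case, and they also classified quasi-$F$-split normal surface singularities. In general, however, a quasi-$F$-splitting cannot be iterated: Baudin \cite{Baudin26} constructed quasi-$F$-split varieties that fail to be quasi-$F^e$-split for some $e$. He proved that a normal quasi-$F^e$-split threefold singularity is log canonical if $mp^eK_X$ is Cartier for some $m$ prime to $p$, and conjectured the same in higher dimensions (see \cite{Baudin26}*{Theorem E} and the conjecture following it).

Our main theorem answers the question for every singularity that has a log resolution. It requires only the case $e=1$ and imposes no condition on the index.

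\begin{thm}
\label{thm: main}
Let $X$ be a normal variety over a perfect field of characteristic $p>0$ whose local rings are quasi-$F$-split. Let $\pi:Y\to X$ be a log resolution with reduced exceptional divisor $E$. Then
$$
\pi_*\O_Y\big(N(K_Y+E)\big)=\O_X(NK_X)\quad\text{for all } N\ge 1.
$$
In particular, if $K_X$ is $\Q$-Cartier, then $X$ is log canonical.
\end{thm}

For $N=1$, the equality gives the pseudo-Du Bois property considered in \cite{KTY26}, with no Cohen--Macaulay hypothesis. Cossart--Piltant \cite{CP19}*{Theorem 1.1} proved that reduced separated quasi-excellent Noetherian schemes of dimension at most three have log resolutions. Applying Theorem \ref{thm: main} to local rings, we obtain an unconditional statement.

\begin{cor}
\label{cor: threefolds}
Let $X$ be a normal $\Q$-Gorenstein variety over a perfect field of characteristic $p>0$ whose local rings are quasi-$F$-split. Then $X$ is log canonical at every point of codimension at most three. In particular, $X$ is log canonical if $\dim X\le 3$.
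\end{cor}

In dimension four and higher, we do not know how to remove the resolution hypothesis from Theorem \ref{thm: main}. Thus Baudin's conjecture, which does not assume it, is reduced to the existence of log resolutions.

The proof of Theorem \ref{thm: main} uses neither vanishing theorems nor the minimal model program. Although the components of $\alpha$ are not additive, their leading term along a divisorial valuation is additive, and it defines a $p^{-e}$-linear map on the associated graded ring. The difficulty is that this ring need not be Noetherian. We handle it with the following substitute for the description of a normal Noetherian domain by its height one primes.

Recall that an element $h$ of the fraction field of a domain $G$ is \emph{almost integral} over $G$ if there is $0\ne b\in G$ with $bh^j\in G$ for all $j\ge 0$. For $q=p^e>1$, an additive map $\psi$ is \emph{$q^{-1}$-linear} if $\psi(x^qy)=x\psi(y)$.

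\begin{thm}
\label{thm: valuation}
Let $\KK$ be a finitely generated field over a perfect field $k$ of characteristic $p>0$, and let $G\subset\KK$ be any $k$-subalgebra with fraction field $\KK$. Let $\psi:\KK\to\KK$ be a nonzero $q^{-1}$-linear map with $\psi(G)\subset G$. If $h\in\KK$ is not almost integral over $G$, then there is a valuation ring $(V,\n)$ of $\KK$ with $G\subset V$ and $h\notin V$, such that one of the following holds:
\begin{enumerate}[(a)]
\item $1\notin\psi(\n)$;
\item $V$ is a divisorial valuation ring over $k$, and $V=G_{\n\cap G}$.
\end{enumerate}
\end{thm}

From now on, $k$ is a perfect field of characteristic $p>0$, and $q>1$ is a power of $p$. A variety is an integral separated scheme essentially of finite type over $k$, so spectra of local rings are allowed. A log resolution is a proper birational morphism from a regular variety whose exceptional prime divisors form a simple normal crossing divisor. A discrete valuation ring is divisorial if it is essentially of finite type over $k$.

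\section{Preliminaries}

\subsection{Divisors of $q^{-1}$-linear maps}
\label{sec: maps}

We recall some standard facts; see \cite{BS13} and \cite{Schwede09}. Let $A$ be a regular domain essentially of finite type over $k$, with fraction field $K$ and with trivial canonical module. The $q^{-1}$-linear maps $A\to A$ form a free $A$-module of rank one under precomposition with multiplication. We call a basis element $\Phi$ a \emph{generator} for $A$. Generators have the following properties.

\begin{enumerate}[(F1)]
\item Every $q^{-1}$-linear map $K\to K$ equals $\Phi(g\,\cdot)$ for a unique $g\in K$, and it preserves $A$ if and only if $g\in A$. Localizations and iterates of generators are generators.
\item If $0\neq b\in A$, then $\Phi^e(bA)=A$ for $e\gg 0$.
\item Suppose that $A$ is local and that $x_1,\dots,x_r$ is part of a regular system of parameters. Then $\Phi\big((x_1\cdots x_r)^{q-1}A\big)=A$. The map $\Phi(x_1^{q-1}\,\cdot)$ preserves $x_1A$ and induces a generator for $A/x_1A$.
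\end{enumerate}
In particular, if $A$ is a discrete valuation ring with uniformizer $\varpi$, then
\begin{equation}
\label{eqn: dvr}
\Phi(\varpi^jA)=\varpi^{\lfloor j/q\rfloor}A\quad\text{for all } j\in\Z.
\end{equation}

Let $\omega_K$ be the top exterior power of $\Omega_{K/k}$, and let $C:\omega_K\to\omega_K$ be the $q^{-1}$-linear iterate of the Cartier operator. If $\omega$ generates $\omega_A$, then $\Phi_\omega(x):=C(x\omega)/\omega$ is a generator for $A$. To a nonzero map $\phi=\Phi_\omega(g\,\cdot)$ we associate
$$
s_\phi:=g\,\omega^{1-q}\in\omega_K^{\otimes(1-q)}.
$$
This element does not change when $\omega$ is replaced by any other nonzero element of $\omega_K$. On a normal variety $Y$ with function field $K$, we call $\dv_Y(s_\phi)$ the \emph{divisor of $\phi$}. At a regular point, it is defined by $g$ whenever $\phi=\Phi(g\,\cdot)$ for a local generator $\Phi$.

\subsection{Leading terms of quasi-$F$-splittings}

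Let $R$ be a domain essentially of finite type over $k$, with fraction field $K$. Let $v:K^*\to\Z$ be a normalized divisorial valuation whose valuation ring $\O_v$ contains $R$. We write
$$
\gr_vK:=\bigoplus_{s\in\Z}\gr_v^sK,\qquad \gr^s_vK:=\{v\ge s\}/\{v>s\},
$$
and define the subring $\gr_vR\subset\gr_vK$ in the same way. The class of $x\in K^*$ in degree $v(x)$ is denoted by $\bar x$. The ring $\gr_vK$ is a Laurent polynomial ring over the residue field of $v$, and it has the same fraction field as $\gr_vR$.

A nonzero $q^{-1}$-linear map $\psi$ on $\gr_vK$ has \emph{shift} $m\in\Z$ if it sends degree $s$ to degree $(s-m)/q$ for every $s$. Here, components of nonintegral degree are zero. A $q^{-1}$-linear map $\phi$ on $K$ has \emph{shift $m$ along $v$} if
$$
q\,v(\phi(x))\ge v(x)-m\quad\text{for all } x\in K^*,
$$
with equality for some $x$. Such a map induces a map $\bar\phi$ of shift $m$ on $\gr_vK$.

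\begin{lem}
\label{lem: leading term}
Suppose that $R$ is quasi-$F$-split. Then for some power $q>1$ of $p$ and some integer $m\ge0$, there is a $q^{-1}$-linear map $\phi:K\to K$ of shift $m$ along $v$ such that $\bar\phi(\gr_vR)\subset\gr_vR$.
\end{lem}

Note that $\phi$ itself is not claimed to preserve $R$.

\begin{proof}
Let $\alpha$ satisfy \eqref{eqn: splitting}. Inverting the Teichm\"uller lifts of the nonzero elements of $R$, we extend it to a map $\alpha:W_n(K)\to K$ satisfying the same identities. For $1\le j\le n$, put
$$
\alpha_j(x):=\alpha(0,\dots,0,x,0,\dots,0),
$$
with $x$ in the $j$-th place. Then $\alpha_j(R)\subset R$ and $\alpha_j(r^{p^j}x)=r\alpha_j(x)$. Define
$$
u_j:=\sup_{x\in K^*}\left(\frac{v(x)}{p^j}-v(\alpha_j(x))\right).
$$
In this supremum, it suffices to take $0\le v(x)<p^j$. As $\O_v$ is $F$-finite, $W_n(\O_v)$ is a finite module over itself via $F$, so $v$ is bounded below on $\alpha(W_n(\O_v))$. Hence either $\alpha_j=0$ and $u_j=-\infty$, or the supremum is attained and lies in $p^{-j}\Z$.

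Let $u:=\max_ju_j$. Since $\alpha_1(1)=1$, we have $u\ge 0$. Let $i$ be the \emph{largest} index with $u_i=u$, and set $q:=p^i$ and $m:=qu$. The addition law of Witt vectors gives
$$
\alpha_i(x)+\alpha_i(y)=\alpha_i(x+y)+\sum_{j>i}\alpha_j\big(P_{j-i}(x,y)\big),
$$
where $P_l$ is a homogeneous polynomial of degree $p^l$ with integer coefficients. If $v(x),v(y)\ge s$, then the $j$-th term of the sum has valuation at least $s/q-u_j>(s-m)/q$. Therefore, $\alpha_i$ induces well-defined additive maps $\gr_v^sK\to\gr_v^{(s-m)/q}K$. Together they form a $q^{-1}$-linear map $\psi$ that preserves $\gr_vR$. It is nonzero because $u_i$ is attained.

It remains to lift $\psi$. Let $\Phi$ be a generator for $\O_v$ and let $\varpi$ be a uniformizer. By \eqref{eqn: dvr}, the map $\phi_0:=\Phi(\varpi^{q-1}\,\cdot)$ has shift $0$ along $v$. Every nonzero homogeneous element of $\gr_vK$ is invertible, and the $q^{-1}$-linear maps on $\gr_vK$ form a graded $\gr_vK$-module of rank one. Thus $\psi=\bar\phi_0(\bar g\,\cdot)$ for some $g\in K^*$ with $v(g)=-m$, and we take $\phi:=\phi_0(g\,\cdot)$.
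\end{proof}

\subsection{Divisors on completely integrally closed domains}
\label{sec: divisors}

Let $O$ be a domain with fraction field $\KK$ that is completely integrally closed, meaning that it contains every element almost integral over it. Its divisorial fractional ideals form a lattice-ordered abelian group $\Div(O)$, written additively \cite{Bourbaki}*{Chapter VII, \S1}. There is a homomorphism $\dv:\KK^*\to\Div(O)$ such that $\dv(x+y)\ge\inf(\dv x,\dv y)$ whenever $x+y\ne0$, and $x\in O$ if and only if $\dv x\ge0$. Moreover, every $D\in\Div(O)$ satisfies
\begin{equation}
\label{eqn: inf}
D=\inf\{\dv b: b\in\KK^*,\ \dv b\ge D\}.
\end{equation}

By a \emph{character}, we mean a homomorphism of lattice-ordered groups $\lambda$ from $\Div(O)$ to a totally ordered abelian group. By a theorem of Lorenzen, every lattice-ordered abelian group embeds, as a lattice-ordered group, in a product of totally ordered groups (see \cite{BKW}*{Chapter 4}). Thus $D\ge D'$ if and only if $\lambda(D)\ge\lambda(D')$ for every character $\lambda$. Each character defines a valuation $\nu_\lambda:=\lambda\circ\dv$ of $\KK$, whose valuation ring $(V_\lambda,\n_\lambda)$ contains $O$.

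\section{Proof of Theorem \ref{thm: valuation}}

We call a subset $I\subset\KK$ \emph{stable} if $\psi(I)\subset I$. Let $O$ be the ring of all elements of $\KK$ that are almost integral over $G$.

\medskip
\noindent\emph{Step 1: the ring $O$.} This step adapts the usual construction of test elements and the usual extension of a $q^{-1}$-linear map to the normalization (cf.\ \cite{BS13}).

We first find an element $0\neq c\in G$ that lies in every nonzero stable $G$-submodule $I\subset\KK$. Choose a finitely generated subalgebra $A_0\subset G$ with fraction field $\KK$. Choose $0\ne a\in A_0$ such that $A_0[1/a]$ is regular with trivial canonical module and has $\psi$ as a generator. Fix $j_0\ge0$ with $a^{j_0}\in\psi(A_0)$. Since $I\cap A_0\ne0$, (F2) shows that $I$ contains some power $a^j$. Then
$$
a^{\lceil j/q\rceil+j_0}\in\psi(a^jA_0)\subset I.
$$
The new exponent is smaller than $j$ whenever $j\ge 2j_0+2$. Hence $c:=a^{2j_0+1}$ has the required property.

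Let $x\in O$, and let $I:=\{b\in\KK: bG[x]\subset G\}$. This is a nonzero ideal of $G[x]$ contained in $G$. It is stable, since $y\psi(b)=\psi(y^qb)\in G$ for $b\in I$ and $y\in G[x]$. Hence $c\in I$. Also, $\psi(x)b=\psi(xb^q)\in I$ for $b\in I$, so $c\,\psi(x)^j\in G$ for all $j$. We have shown that
\begin{equation}
\label{eqn: conductor}
cO\subset G\quad\text{and}\quad\psi(O)\subset O.
\end{equation}
The first inclusion implies that $O$ is completely integrally closed, so Section \ref{sec: divisors} applies.

Every $V_\lambda$ is stable. Indeed, let $x\in V_\lambda$ with $\psi(x)\ne0$, and put $D:=\sup(0,-\dv x)$, so that $\lambda(D)=0$. If $\dv b\ge D$, then $b$ and $bx$ lie in $O$, and hence $b\psi(x)=\psi(b^qx)\in O$. By \eqref{eqn: inf}, we get $\dv\psi(x)\ge-D$, so $\psi(x)\in V_\lambda$. In a valuation ring, the $q$-th power of an ideal is generated by $q$-th powers of its elements. It follows that
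\begin{equation}
\label{eqn: q-th power}
\psi(\n_\lambda^q)\subset\n_\lambda\quad\text{for every character }\lambda.
\end{equation}

\medskip
\noindent\emph{Step 2: the choice of $V$.} Since $h\notin O$, there is $l\ge1$ with $ch^l\notin O$. Choose a character $\lambda$ with $\nu_\lambda(ch^l)<0$. Then $\nu_\lambda(1/h)>0$. We divide the target of $\lambda$ by its largest convex subgroup not containing $\nu_\lambda(1/h)$, and keep the name $\lambda$ for the resulting character. Write $\nu:=\nu_\lambda$ and $(V,\n):=(V_\lambda,\n_\lambda)$. We now have
$$
\nu(1/h)>0,\qquad \nu(c)\le l\,\nu(1/h),
$$
and every positive value has an integer multiple that is at least $\nu(1/h)$.

In particular, $G\subset V$ and $h\notin V$. If (a) holds, we are done. For the rest of the proof, fix $\theta\in\n$ with $\psi(\theta)=1$. We will prove (b).

\medskip
\noindent\emph{Step 3: $V$ is divisorial.} By \eqref{eqn: q-th power}, we have $\n\ne\n^q$. Therefore $\n$ is principal, say $\n=\varpi V$. The ideal $\bigcap_j\varpi^jV$ is stable, because $\psi(\varpi^{qj}V)\subset\varpi^jV$. It does not contain $c$, since $\nu(c)$ is bounded by a multiple of $\nu(\varpi)$. By Step 1, this ideal is zero. Thus $V$ is a discrete valuation ring.

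The next argument is due to Datta--Smith \cite{DS18}. Let $d$ be the transcendence degree of $\KK$ over $k$, and let $b_1,\dots,b_{q^d}\in V$ be a basis of $\KK$ over $\KK^q$. The injection $x\mapsto(\psi(b_ix)^q)_i$ shows that $V$ is a finite $V^q$-module. Hence it is free of rank $q^d$. Reducing modulo $\varpi^q$, we find that the residue field $\kappa_V$ satisfies $[\kappa_V:\kappa_V^q]=q^{d-1}$. A $p$-basis is algebraically independent over the perfect field $k$, so $\kappa_V$ has transcendence degree $d-1$. By Zariski's characterization of prime divisors of a function field, $V$ is divisorial.

\medskip
\noindent\emph{Step 4: $V$ is a localization of $O$.} Choose a finite set $S\subset V\setminus\{0\}$ containing $1$ and $\varpi$ such that $A:=k[S]$ has the following properties: $A$ and $A/\varpi A$ are regular domains, $\omega_A$ is trivial, $V=A_{(\varpi)}$, $\theta\in\varpi A$, and
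$$
\psi=\Phi(\varpi^\beta\,\cdot)
$$
for a generator $\Phi$ for $A$ and an integer $\beta$. This can be achieved by shrinking any affine model of $V$. Since $V$ is stable and $1\in\psi(\n)$, formula \eqref{eqn: dvr} gives $0\le\beta\le q-2$. Write $\theta/\varpi$ as a polynomial of degree at most $r$ in the elements of $S$, and set
$$
D:=\sup_{s\in S}(-\dv s)\ge0,\qquad D':=\dv\varpi-(r+q)D.
$$
Note that $\lambda(D)=0$ and $\lambda(D')>0$.

We claim that $V_\mu=V$ for every character $\mu$ with $\mu(D')>0$. For such a character,
$$
\nu_\mu(\theta)\ge\nu_\mu(\varpi)-r\mu(D)>q\,\mu(D).
$$
We have $\mu(D)=\nu_\mu(1/s)$ for some $s\in S$. If this value were positive, then $\theta\in\n_\mu^q$, contradicting \eqref{eqn: q-th power}. Hence $A\subset V_\mu$, and the prime $\mathfrak a:=\n_\mu\cap A$ contains $\varpi$. Suppose that $\mathfrak a\ne\varpi A$. Then there is $y$ such that $\varpi,y$ is part of a regular system of parameters of $A_{\mathfrak a}$. By (F3) and the inequality $\beta\le q-2$,
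$$
1\in\psi\big(\varpi^{q-1-\beta}y^{q-1}A_{\mathfrak a}\big)\subset\psi(\n_\mu^q),
$$
which again contradicts \eqref{eqn: q-th power}. So $V_\mu$ dominates $A_{(\varpi)}=V$, and the claim follows.

Suppose that every $b\in\KK^*$ with $\dv b\ge D$ lies in $\n$. We check on characters that each such $b$ satisfies $\dv b\ge D'$. If $\mu(D')\le0$, this is clear because $b\in O$. If $\mu(D')>0$, the claim gives $\nu_\mu(b)\ge\nu_\mu(\varpi)\ge\mu(D')$. Now \eqref{eqn: inf} gives $D\ge D'$, which is impossible because $\lambda(D)<\lambda(D')$.

Consequently, there is $b\in O\setminus\n$ with $bS\subset O$. Thus $A\subset O[1/b]\subset V$, and $V=O_{\n\cap O}$.

\medskip
\noindent\emph{Step 5: $V$ is a localization of $G$.} By \eqref{eqn: dvr}, we have $\psi(\varpi^jV)=\varpi^{\lfloor(j+\beta)/q\rfloor}V$. As $\beta\le q-2$, the new exponent is smaller than $j$ for every $j\ge1$. Hence $\psi^e(cV)=V$ for $e\gg0$. The set $J:=\psi^e(cO)$ is an ideal of $O$, and it is contained in $G$ by \eqref{eqn: conductor}. By Step 4, $JV=\psi^e(cV)=V$. So there is $b'\in J\setminus\n$, and $b'O\subset G$. Therefore $G_{\n\cap G}=O_{\n\cap O}=V$, which proves (b). \qed

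\section{Proof of Theorem \ref{thm: main}}

The inclusion $\subset$ is clear. Suppose that it is strict for some integer $N_0\ge1$. Let $K$ be the function field of $X$, let $E_j$ be the components of $E$, and put $v_j:=\ord_{E_j}$. After shrinking $X$, there is a nonzero $\eta_0\in\omega_K^{\otimes N_0}$ with $\dv_X\eta_0\ge0$ such that
$$
b_j:=-\ord_{E_j}(\eta_0)-N_0
$$
is positive for some $j$. Let $\Sigma$ be the set of those $j$. We localize $X$ at a generic point of $\bigcup_{j\in\Sigma}\pi(E_j)$. Thus $X=\operatorname{Spec}R$ for a quasi-$F$-split normal local domain $R$ of dimension at least two, and each $E_j$ with $j\in\Sigma$ maps to the closed point. Let $\kappa$ be the residue field of $R$.

\medskip
\noindent\emph{Step 1: two logarithmic forms.} For $t\ge0$, consider the ideal
$$
I_t:=\{f\in R: v_j(f)\ge tb_j\text{ for all }j\in\Sigma\}.
$$
We claim that there are $j\in\Sigma$, a rational number $t>0$, and $f_1,f_2\in I_t$ such that
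\begin{equation}
\label{eqn: two functions}
v_j(f_1)=v_j(f_2)=tb_j,\qquad (f_1/f_2)|_{E_j}\text{ is transcendental over }\kappa.
\end{equation}

Suppose not, and let $\kappa_j$ be the algebraic closure of $\kappa$ in $k(E_j)$. It is finite over $\kappa$. For $t>0$, the image of $I_t$ in $\gr_{v_j}^{tb_j}K$ then has dimension at most $[\kappa_j:\kappa]$ over $\kappa$. The filtration $I_\bullet$ jumps only at points of $\bigcup_{j\in\Sigma}b_j^{-1}\Z$, and each successive quotient embeds in the direct sum of these images. So the length of $R/I_t$ grows at most linearly in $t$.

On the other hand, fix $j\in\Sigma$. The field $k(E_j)$ has transcendence degree $\dim R-1\ge1$ over $\kappa$. Hence there are $a,a'\in R$ with $v_j(a)=v_j(a')>0$ such that $(a/a')|_{E_j}$ is transcendental over $\kappa$. The classes of $a$ and $a'$ in $\gr_{v_j}R$ are algebraically independent over $\kappa$. Counting monomials in them shows that the length of $R/I_t$ grows at least quadratically. This contradiction proves the claim.

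We renumber so that \eqref{eqn: two functions} holds with $j=0$, and write $v:=v_0$. Replacing $f_1,f_2$ by their powers, we may assume that $t$ is an integer. Put $N:=tN_0$ and $\eta_i:=f_i\eta_0^t\in\omega_K^{\otimes N}$ for $i=1,2$. Since $\ord_{E_j}(\eta_i)+N=v_j(f_i)-tb_j$, we have
\begin{equation}
\label{eqn: log forms}
\dv_X\eta_i\ge0,\qquad \dv_Y\eta_i+NE\ge0,\qquad \ord_{E_0}(\eta_i)+N=0.
\end{equation}

\medskip
\noindent\emph{Step 2: passage to the graded ring.} Let $G:=\gr_vR$, with fraction field $\KK$. The ring $G$ is nonnegatively graded, $G_0=\kappa$, and each graded piece is finite-dimensional over $\kappa$. Let $\phi$, $q$, and $m\ge0$ be given by Lemma \ref{lem: leading term}, and let $\psi$ be the extension of $\bar\phi$ to $\KK$. In the notation of Section \ref{sec: maps}, define rational functions
$$
h_i:=\eta_i^{\,q-1}s_\phi^{\,N}\in K^*,\qquad i=1,2.
$$

We describe these functions at a point $y\in E_0$. Let $x_E$ be a local equation of $E$ at $y$, and let $\Phi_y$ be a generator for $\O_{Y,y}$. Put $\phi_y:=\Phi_y(x_E^{q-1}\,\cdot)$ and write $\phi=\phi_y(g_y\,\cdot)$. By \eqref{eqn: dvr}, the map $\phi_y$ has shift $0$ along $v$, so $v(g_y)=-m$. Near $y$, we have
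$$
\dv_Y(h_i/g_y^N)=(q-1)(\dv_Y\eta_i+NE).
$$
By \eqref{eqn: log forms}, this divisor is effective and does not contain $E_0$. Therefore
\begin{equation}
\label{eqn: local form}
v(h_i)=-Nm\le0,\qquad \bar h_i\in\bar g_y^{\,N}\,\O_{E_0,y}.
\end{equation}
Moreover, since $E$ has simple normal crossings, (F3) gives $b_y\in\O_{Y,y}$ with $\phi_y(b_y)=1$. As $\phi_y$ has shift $0$, necessarily $v(b_y)=0$. Taking leading terms in $\phi(b_y/g_y)=1$, we obtain
\begin{equation}
\label{eqn: local splitting}
\psi(\bar b_y/\bar g_y)=1,\qquad \bar b_y\in\O_{E_0,y}.
\end{equation}

At least one of $\bar h_1,\bar h_2$ is not almost integral over $G$. Indeed, a nonzero homogeneous element of negative degree cannot be almost integral over $G$. An almost integral element of degree zero is algebraic over $\kappa$, because the graded pieces of $G$ are finite-dimensional. But $\bar h_1/\bar h_2=(\bar f_1/\bar f_2)^{q-1}$ is transcendental over $\kappa$.

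Choose $i$ such that $\bar h_i$ is not almost integral, and write $h:=h_i$ and $\eta:=\eta_i$. Theorem \ref{thm: valuation} gives a valuation ring $(V,\n)$ of $\KK$ with $G\subset V$ and $\bar h\notin V$, satisfying (a) or (b). In each case, we derive the contradiction $\bar h\in V$.

\medskip
\noindent\emph{Step 3: case (a).} The ring $V\cap k(E_0)$ is a valuation ring of $k(E_0)$ containing $\kappa$. Since $E_0$ is proper over $\kappa$, there is $y\in E_0$ with $\O_{E_0,y}\subset V$. By (a) and \eqref{eqn: local splitting}, we have $\bar b_y/\bar g_y\notin\n$. Hence $\bar g_y\in\bar b_yV\subset V$, and \eqref{eqn: local form} gives $\bar h\in V$.

\medskip
\noindent\emph{Step 4: case (b).} Consider the extended Rees algebra
$$
\mathcal R:=\bigoplus_{s\in\Z}\{f\in R:v(f)\ge s\}\,T^s\subset R[T,T^{-1}],\qquad z:=T^{-1}.
$$
We have $\mathcal R/z\mathcal R=G$ and $\mathcal R[1/z]=R[T,T^{-1}]$. Let $\tilde v$ be the valuation of $K(T)$ given by $\tilde v(\sum x_sT^s)=\min_s(v(x_s)-s)$. Its residue field is $\KK$, and $\bar x$ is the residue of $xT^{v(x)}$. The ring $\mathcal R$ is the intersection of $R[T,T^{-1}]$ with the valuation ring of $\tilde v$, so it is integrally closed. Let $B$ be the localization of $\mathcal R$ at the preimage of $\n\cap G$. By (b), we have $B/zB=V$.

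We first show, by the analytic form of the argument for Zariski's main theorem, that $B$ is regular and essentially of finite type over $k$. Let $w\in B$ lift a uniformizer of $V$. Then $z,w$ is a regular sequence generating the maximal ideal of $B$. So the associated graded ring of $B$ is a polynomial ring in two variables over the residue field $\kappa_V$ of $V$. Since $V$ is divisorial, $\kappa_V$ is finitely generated over $k$, and its transcendence degree is two less than that of $K(T)$.

Choose a finitely generated $k$-subalgebra of $B$ with fraction field $K(T)$ that contains $z$, $w$, and lifts of generators of $\kappa_V$. Its normalization lies in $B$. Localizing it at the contraction of the maximal ideal, we obtain a normal local ring $B_0\subset B$, essentially of finite type over $k$, with residue field $\kappa_V$. In particular, $\dim B_0=2$. The map of completions $\widehat{B_0}\to\widehat B$ is surjective, because it is surjective on associated graded rings. Its target has dimension two. Its source is a domain of dimension two, because $B_0$ is normal and excellent. Hence the map is an isomorphism. If $a/b\in B$ with $a,b\in B_0$, then $a\in b\widehat{B_0}\cap B_0=bB_0$. Thus $B=B_0$, and this ring is regular with parameters $z,w$.

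Next, extend $\phi$ to a $q^{-1}$-linear map $\tilde\phi$ on $K(T)$ by
$$
\tilde\phi(xT^s):=
\begin{cases}
\phi(x)\,T^{(s-m)/q}&\text{if }q\text{ divides }s-m,\\
0&\text{otherwise.}
\end{cases}
$$
This formula takes a generator for a regular ring $A$ to a generator for $A[T,T^{-1}]$. So the divisor of $\tilde\phi$ on $\operatorname{Spec}R[T,T^{-1}]$ is the pullback of $\dv_X(s_\phi)$. Since $\phi$ has shift $m$, the map $\tilde\phi$ preserves the valuation ring $B_{(z)}$ of $\tilde v$ and its maximal ideal, and it induces $\psi$ on $\KK$.

Let $\Psi$ be a generator for $B$, and write $\tilde\phi=\Psi(z^{q-1}g\,\cdot)$. As $\tilde\phi$ preserves $zB_{(z)}$ and induces a nonzero map on the residue field, \eqref{eqn: dvr} shows that $\tilde v(g)=0$. Let $g_0\in\KK^*$ be the residue of $g$. By (F3), the map $\Psi(z^{q-1}\,\cdot)$ induces a generator $\Psi_V$ for $V$, and $\psi=\Psi_V(g_0\,\cdot)$. Since $\psi$ preserves $G$, it preserves the localization $V$. Hence $g_0\in V$ by (F1).

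Finally, consider
$$
\rho:=hT^{v(h)}/g^N\in K(T)^*.
$$
It is a unit in $B_{(z)}$. Every other localization of $B$ at a height one prime is a local ring of $R[T,T^{-1}]$. There, the divisor of $\rho$ is the pullback of
$$
\dv_Xh-N\dv_X(s_\phi)=(q-1)\dv_X\eta\ge0.
$$
Since $B$ is a normal Noetherian domain, $\rho\in B$. Reducing modulo $z$ gives $\bar h\in g_0^NV\subset V$.

\medskip
Both cases are impossible, so the equality in the theorem holds. If $NK_X$ is Cartier, applying it to a local generator of $\O_X(NK_X)$ shows that every discrepancy on $Y$ is at least $-1$. As $\pi$ is a log resolution, $X$ is log canonical. \qed

\section{Boundary examples}

The logarithmic poles in Theorem \ref{thm: main} do occur, even when $X$ is not $F$-pure. Let $k$ be algebraically closed. A smooth Calabi--Yau hypersurface is quasi-$F$-split if and only if its Artin--Mazur height is finite, and the same then holds for the vertex of its affine cone; see \cite{Yobuko19} and \cite{KTY22}. For $p\equiv2\pmod 3$, the cone $x^3+y^3+z^3=0$ over a supersingular elliptic curve is therefore quasi-$F$-split. It is not $F$-pure, and the exceptional divisor over its vertex has discrepancy $-1$. The converse of Theorem \ref{thm: main} is false: for $p\equiv3\pmod4$, the cone $x^4+y^4+z^4+w^4=0$ over a supersingular K3 surface is log canonical but not quasi-$F$-split.

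Alternative (a) cannot be omitted from Theorem \ref{thm: valuation}. Let $G\subset k(x,y)$ be spanned by the monomials $x^ay^b$ with $0\le a\le\sqrt2\,b$, and let $\psi$ be the toric Frobenius splitting. The element $h=x^2/y$ is not almost integral over $G$. If a prime $\mathfrak p\subset G$ does not contain $y$, then $h\in G_{\mathfrak p}$. If it contains $y$, then it contains every nonconstant monomial, because a power of each is divisible by $y$ in $G$. In that case the residue field is $k$, so $G_{\mathfrak p}$ is not divisorial. Thus no valuation ring that omits $h$ satisfies (b).

\end{document}
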